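\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}
\usepackage[mathscr]{eucal}
\usepackage{bbm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\td}{td}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\mk}{{\mathbbm{k}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\fS}{{\mathfrak{S}}}
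\newcommand{\T}{{\mathscr{T}}}
\newcommand{\FI}{{\mathscr{FI}}}
\newcommand{\FM}{{\mathscr{FM}}}

\title[Nonexistence of upper bounds for homological invariants]{Nonexistence of upper bounds for homological invariants over twisted commutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The first two homological degrees of an $\FI$-module bound its torsion degree and all its other homological degrees. We show that no theorem of this kind holds for twisted commutative algebras in positive characteristic, however many homological degrees are used. For each prime $p$ we give an algebra with one generator which has, for every $s$, two modules whose resolutions are finitely generated up to step $s$. One has infinite torsion degree, and the other has infinite $(s+1)$-st homological degree. For $p \geqslant 5$, finitely presented modules of infinite torsion degree exist over the free algebra on any generator of degree at least $3$.
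\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Church and Ellenberg \cite{CE} proved that the torsion degree and the homological degrees of an $\FI$-module $V$ satisfy
\begin{equation} \label{CE bounds}
\td(V) \leqslant \gd(V) + \hd_1(V) - 1, \qquad \hd_s(V) \leqslant \gd(V) + \hd_1(V) + s - 1
\end{equation}
for $s \geqslant 1$. Li \cite{Li} derived these inequalities for $\FI_G$ from formal properties of the shift functor. One of his stated aims was a method that might extend to other categories in representation stability.

The closest relatives of $\FI$ add points in blocks of size $d$ rather than one at a time. Their representations are modules over \emph{twisted commutative algebras}. For $r$ generators of degree one over $\mathbb{C}$, Sam and Snowden \cite{SS2} bounded the regularity by the first $\lfloor r^2/4 \rfloor + 2$ homological degrees. For a finitely generated twisted commutative algebra in general, the weakest forms of \eqref{CE bounds} are the following questions.
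\begin{enumerate}
\item Is there an $s$, depending only on the algebra, such that finiteness of $\hd_0(V), \ldots, \hd_s(V)$ implies finiteness of $\hd_{s+1}(V)$?
\item Is there an $s$ such that the same hypothesis implies finiteness of $\td(V)$?
\item Are finitely presented modules closed under kernels?
\end{enumerate}
Positive answers do not require the algebra to be Noetherian, and they can replace that property in spectral sequence arguments.

We show that all three answers are negative in every positive characteristic. The examples come from tensors whose stabilizers are not linearly reductive. Our main tools are Steinberg modules, norms for finite $p$-groups, and the shift functor.

\subsection{Notation}

Let $\mk$ be a field of characteristic $p > 0$. A \emph{species} $U$ is a functor from finite sets and bijections to $\mk$-vector spaces. We put $U_n = U([n])$ and $\deg U = \sup \{ n \mid U_n \neq 0 \}$, and we call $U$ \emph{finite} if $\bigoplus_n U_n$ is finite dimensional. The tensor product of species is
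\begin{equation*}
(U \otimes U')(S) = \bigoplus_{S = S_1 \sqcup S_2} U(S_1) \otimes U'(S_2).
\end{equation*}

Let $P$ be a finite dimensional representation of the symmetric group $\fS_d$, regarded as a species, and let $A = \Sym(P)$. An \emph{$A$-module} is a species $V$ with natural maps
\begin{equation*}
P(B) \otimes V(S) \to V(B \sqcup S), \qquad x \otimes v \mapsto xv,
\end{equation*}
such that $x(x'v) = x'(xv)$. It is \emph{finitely presented} if it is the cokernel of a map $A \otimes U' \to A \otimes U$ with $U$ and $U'$ finite. When $P = \mk$ is trivial, $A$-modules are representations of the category $\FM_d$. Its objects are finite sets, and a morphism is an injection together with a partition of the complement of the image into blocks of size $d$. Thus $\FM_1 = \FI$.

The \emph{socle} of $V$ consists of the elements $v$ with $xv = 0$ for all $x$. Its degree is the \emph{torsion degree} $\td(V)$. Let $H_j$ be the left derived functors of $H_0(V) = V/PV$, and put
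\begin{equation*}
\hd_j(V) = \deg H_j(V), \qquad \gd(V) = \hd_0(V).
\end{equation*}
If all $V_n$ are finite dimensional, then $V$ is finitely presented exactly when $\hd_0(V)$ and $\hd_1(V)$ are finite.

\begin{remark} \label{koszul}
The homology is computed by the Koszul complex $K_j(V) = V \otimes \bigwedge^j P$. For $P = \mk$, the space $K_j(V)(S)$ is spanned by symbols $v \cdot B_1 \wedge \cdots \wedge B_j$, where the $B_i$ are disjoint $d$-subsets of $S$ and $v \in V(S \setminus \bigcup B_i)$. The differential is the alternating sum of the multiplications by the blocks. Indeed, $K_\bullet$ is an exact functor and $K_\bullet(A \otimes U) = K_\bullet(A) \otimes U$. For $S \neq \varnothing$, the complex $K_\bullet(A)(S)$ is a direct sum of augmented chain complexes of simplices, hence exact.
\end{remark}

The \emph{shift functor} is $(\Sigma_j V)(S) = V([j] \sqcup S)$. It is exact. It preserves finite presentation, because
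\begin{equation*}
\Sigma_1 (A \otimes U) \cong A \otimes \big( \Sigma_1 U \oplus (\Sigma_1 P \otimes U) \big).
\end{equation*}
Multiplication by a basis of $P$ gives an exact sequence
\begin{equation} \label{four terms}
0 \to K \to V \to (\Sigma_d V)^{\oplus \dim P} \to DV \to 0,
\end{equation}
in which $K$ is the socle of $V$.

\subsection{Main result}

\begin{theorem}[Nonexistence of upper bounds] \label{main}
Let $\mk$ be a field of characteristic $p > 0$. In \textup{(1)} and \textup{(2)}, let $q \geqslant 3$ be a power of $p$, let $d = 2q - 2$, and let $s \geqslant 1$ be arbitrary.
\begin{enumerate}
\item There is a finitely presented $\FM_d$-module $V$ such that $\hd_j(V) < \infty$ for $j \leqslant s$ and $\hd_{s+1}(V) = \infty$.

\item There is a finitely presented $\FM_d$-module $V$ such that $\hd_j(V) < \infty$ for $j \leqslant s$ and $\td(V) = \infty$.

\item Let $d$ be any integer with $(d-2)(p-1) > 2$, and let $P$ be any nonzero finite dimensional representation of $\fS_d$. There is a finitely presented $\Sym(P)$-module $V$ such that $\td(V) = \infty$ and $\hd_2(DV) = \infty$. In particular, finitely presented modules are not closed under kernels.
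\end{enumerate}
\end{theorem}

The inequality in (3) means $d \geqslant 3$ for $p \geqslant 5$, $d \geqslant 4$ for $p = 3$, and $d \geqslant 5$ for $p = 2$.

\begin{remark}
For $d = 1$ none of these phenomena occurs, since the algebra is Noetherian \cite{SS1}. Nagpal, Sam and Snowden \cite{NSS} proved that $\FM_2$ is locally Noetherian over $\mathbb{C}$. They asked what happens in higher degree and in positive characteristic. Their motivating question, whether compatible sequences of equivariant modules have stable resolutions, is addressed in Corollary \ref{GL}.

The closest earlier work we know is that of Ganapathy \cite{G1, G2}, who constructed non-Noetherian $\GL$-algebras in positive characteristic. Theorem \ref{main} does not follow from a failure of the ascending chain condition, which only produces a finitely generated module that is not finitely presented. For example, the divided power algebra in one variable is not Noetherian in characteristic $p$, but it is coherent \cite{NS}. Likewise \eqref{CE bounds} holds over every commutative ring, and $\FI_G$-modules presented in finite degrees form an abelian category \cite{R}.

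Several ideas are borrowed. Using large Steinberg modules to split exact sequences goes back to Haboush \cite{H}. Our use of norms is an elementary substitute for the quotients of tilting categories that define the Verlinde categories; see \cite{BEO}. Lemma \ref{noetherian} follows the Gr\"obner method of \cite{SS1}, and shuffle orders like the one in its proof were studied in \cite{DRV}.
\end{remark}

\begin{remark}
For $\FM_d$, the Koszul complex computes homology over any commutative ring and does not involve that ring. Restricting scalars along $\mathbb{Z} \to \F_p$, we see that (3) holds for $\FM_d$ over $\mathbb{Z}$ for every $d \geqslant 3$. Similarly, (1) and (2) hold over $\mathbb{Z}$ whenever $d/2 + 1$ is a prime power greater than $2$.

We do not settle characteristic $0$, the case $d = 2$, or the pairs $(p,d) = (2,3)$, $(2,4)$, $(3,3)$. We prove (1) and (2) only for the stated values of $d$.
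\end{remark}

\section{Norms and Steinberg modules}

We may assume that $\mk$ is algebraically closed. A finitely presented module over $\overline{\mk}$ is defined over a finite extension $\mk'$ of $\mk$. Socles and Koszul homology commute with field extensions. Restriction of scalars from $\mk'$ to $\mk$ changes neither of them and preserves finite presentation. From now on $\mk = \overline{\mk}$.

Let $Q$ be a finite $p$-group. A \emph{norm} in a $\mk Q$-module is an element of the image of $\Tr = \sum_{g \in Q} g$. The tensor product of a norm and an invariant is a norm. Every invariant of a free module is a norm, and the tensor product of a free module with any module is free.

Let $Y$ be a finite dimensional $\mk Q$-module. An invariant $z$ of a $\mk Q$-module $X$ is \emph{$Y$-split} if the map $Y \to X \otimes Y$, $y \mapsto z \otimes y$, has a $Q$-equivariant retraction.

\begin{lemma} \label{split}
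A tensor product of $Y$-split invariants is $Y$-split. If $Y$ is not free, then a $Y$-split invariant is not a norm.
\end{lemma}

\begin{proof}
For the first claim, apply the retractions one after another. If $z = \Tr(x)$ has a retraction $\varrho$, then $\id_Y$ is the norm of the endomorphism $y \mapsto \varrho(x \otimes y)$. By Higman's criterion $Y$ is projective, hence free.
\end{proof}

For example, let $X$ be two dimensional with basis $a, b$, and suppose $Q$ acts through $\SL(X)$. Let $\langle \, , \rangle$ be the alternating form with $\langle a, b \rangle = 1$. Then
\begin{equation} \label{u}
u = a \otimes b - b \otimes a
\end{equation}
is $X$-split. A retraction is $x \otimes y \otimes z \mapsto \langle z, y \rangle x$, and it is $\SL(X)$-equivariant.

Let $\St_t$ be the simple $\SL_N$-module with highest weight $(p^t - 1)\rho$. It is self-dual, and it equals both the Weyl module and the induced module of that weight \cite[II.3.18]{J}.

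\begin{lemma} \label{steinberg}
A short exact sequence of finite dimensional $\SL_N$-modules splits after tensoring with $\St_t$, for all sufficiently large $t$.
\end{lemma}

\begin{proof}
The extension class lies in $\Ext^1(\St_t, Z \otimes \St_t)$, where $Z$ is finite dimensional and independent of $t$. For large $t$, the weight $(p^t - 1)\rho + \mu$ is dominant for every weight $\mu$ of $Z$. The tensor identity and Kempf vanishing then give $Z \otimes \St_t$ a good filtration. Since $\St_t$ is a Weyl module, the $\Ext$ group vanishes \cite[II.4.5, II.4.13]{J}.
\end{proof}

\begin{remark} \label{free}
For $\SL_2$ and $q = p^t$, the module $\St_t$ is the space of symmetric tensors in $(\mk^2)^{\otimes (q-1)}$. It is dual to the space of polynomials of degree less than $q$, which is the space of functions on $\F_q$. Hence it is free over the group of upper unitriangular matrices with entries in $\F_q$.
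\end{remark}

\section{Higher homological degrees}

In this section we prove (1) and (2). Let $d = 2q - 2$, $G = \SL_2$ and $E = \mk^2$, with basis $a, b$. Let $Q \subseteq G$ be the group of upper unitriangular matrices over $\F_q$. Since $q > 2$, the $\mk Q$-module $E$ is not free.

Let $c \in E^{\otimes d}$ be the sum of all words containing $q - 1$ letters $a$ and $q - 1$ letters $b$. This symmetric tensor sends a product of $d$ linear forms in $x, y$ to its coefficient of $x^{q-1} y^{q-1}$. It is $G$-invariant, because $\binom{i}{q-1} \equiv 0 \pmod p$ for $q \leqslant i \leqslant 2q - 2$. It lies in the tensor square of the space of symmetric tensors in $E^{\otimes (q-1)}$. By Remark \ref{free} and Lemma \ref{split},
\begin{equation} \label{contrast}
c \text{ is a norm, and no tensor power of } u \text{ is a norm.}
\end{equation}

Let $\T$ be the category of finite dimensional tilting $G$-modules. We use the following facts \cite[II.E]{J}. The category $\T$ contains $E$ and all $\St_t$, and it is closed under tensor products, duals and direct summands. Its objects $X$ satisfy $H^i(G, X) = 0$ for $i > 0$. Its indecomposable objects are the modules $T(n)$, $n \geqslant 0$, and $T(n)$ is a summand of every tilting module of highest weight $n$.

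For a $\mk$-linear functor $F$ from $\T$ to vector spaces, put
\begin{equation*}
V_F(S) = F(E^{\otimes S}).
\end{equation*}
Tensoring with $c$ makes $V_F$ an $\FM_d$-module. Tensoring with $u$ makes it a module over $A' = \Sym(P')$, where $P'$ is the sign representation of $\fS_2$. The two actions commute.

We call $F$ \emph{finitely generated} if it is a quotient of $\Hom_G(X, -)$ for some $X \in \T$. In that case $F(X' \otimes -)$ is also finitely generated for every $X' \in \T$, being a quotient of $\Hom_G(X'^* \otimes X, -)$.

\begin{lemma} \label{noetherian}
If $F$ is finitely generated and $U$ is a finite species, then $V_F \otimes U$ is a Noetherian $A'$-module.
\end{lemma}

\begin{proof}
By passing to direct sums and quotients, we may assume that $F = \Hom_G(E^{\otimes l}, -)$ and that $U$ is the regular representation of $\fS_r$. Then $V_F(S) = (E^{\otimes ([l] \sqcup S)})^G$. An element of $(V_F \otimes U)_n$ is a linear combination of words of length $l + n$ in the letters $a, b, *_1, \ldots, *_r$. Each star occurs exactly once, and no star occurs in the first $l$ places. The part with a given placement of the stars is a $G$-invariant tensor.

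Order words of equal length lexicographically, with $a > b > *_1 > \cdots > *_r$. The invariants in a tensor power of $E$ have a basis consisting of the products of copies of $u$ along noncrossing perfect matchings \cite{DP}. The largest word in such a product has $a$ at the left end and $b$ at the right end of each arc, and it determines the matching. So if we read $a$ and $b$ as opening and closing brackets, the leading word of any nonzero element of $V_F \otimes U$ is correctly bracketed.

Multiply an element by $u$ at places $i < j$ after the first $l$, keeping the other places in order. This inserts $a$ at place $i$ and $b$ at place $j$ of its leading word. Write $w \preceq w'$ if $w'$ arises from $w$ by a sequence of such insertions. The leading words of a submodule form an upper set for $\preceq$, and nested submodules with the same leading words are equal. It therefore suffices to find, in any infinite sequence of these correctly bracketed words, a word $w$ and a later word $w'$ with $w \preceq w'$.

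Encode a word by a plane rooted tree. It has a specially labelled root, one vertex for each pair of matching brackets, and one leaf for each star. Label a star by itself. Label a pair of brackets by the set of its places that lie in $[l]$. There are finitely many labels. By Kruskal's theorem \cite{Kr}, the tree of some word $w$ embeds in the tree of a later word $w'$, preserving labels, ancestry and left-to-right order. Every star and every element of $[l]$ occurs in exactly one label of each tree. Hence the vertices outside the image are pairs of brackets with empty label. Deleting these pairs from $w'$ gives $w$, so $w \preceq w'$.
\end{proof}

The next proposition supplies modules whose homological degrees are all finite.

\begin{proposition} \label{finite}
For every sufficiently large $t$ and every finitely generated $F$, the $\FM_d$-module $V = V_{F(\St_t \otimes -)}$ satisfies $\hd_j(V) < \infty$ for all $j \geqslant 0$.
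\end{proposition}

\begin{proof}
Let $Z$ be a copy of $[2d]$, and consider the $G$-map
\begin{equation*}
\mu: \bigoplus_{B \subseteq Z, \, |B| = d} E^{\otimes (Z \setminus B)} \to E^{\otimes Z}, \qquad (v_B) \mapsto \sum_B c_B \otimes v_B,
\end{equation*}
where $c_B$ denotes $c$ placed in the slots $B$. Its image is stable under permutations of $Z$. Let $\omega$ be the product of the $d$ copies of $u$ placed in the slots $(i, d+i)$. For $v \in E^{\otimes d}$, the operator $\prod_{i=1}^d \big( 1 - (i, \, d+i) \big)$ sends $c \otimes v$ to $\langle c, v \rangle \omega$. The pairing on $E^{\otimes d}$ is nondegenerate and $c \neq 0$, so $\omega$ lies in the image of $\mu$.

Apply Lemma \ref{steinberg} to the surjection $\mu^{-1}(\mk \omega) \to \mk \omega$. For large $t$ we obtain $G$-maps $\phi_B: \St_t \to \St_t \otimes E^{\otimes (Z \setminus B)}$ such that
\begin{equation*}
\sum_B \phi_B(y) \otimes c_B = y \otimes \omega \quad \text{for all } y \in \St_t.
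\end{equation*}
Since $V(S) = F(\St_t \otimes E^{\otimes S})$, each $\phi_B$ induces maps $V(S) \to V(S \sqcup (Z \setminus B))$. These commute with multiplication by blocks disjoint from $Z$. Define
\begin{equation*}
h: K_j(V)(S) \to K_{j+1}(V)(S \sqcup Z), \qquad h(v \cdot \beta) = \sum_B \phi_B(v) \cdot B \wedge \beta.
\end{equation*}
Then $\partial h + h \partial$ is multiplication by $\omega$. Thus every product of $d$ copies of $u$ annihilates $H_j(V)$.

On the other hand, $K_\bullet(V)$ is a complex of $A'$-modules, and its terms are Noetherian by Lemma \ref{noetherian}. So $H_j(V)$ is a finitely generated $A'$-module annihilated by $A'_n$ for all $n \geqslant 2d$. It therefore has finite degree.
\end{proof}

Fix $t$ as in the proposition, with $p^t > 2$. Put $\St = \St_t$ and $\Pi = \St \otimes \St^*$, and let $\varepsilon: \Pi \to \mk$ be the trace. Consider the complex
\begin{equation*}
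\Pi_\bullet: \quad \cdots \to \Pi^{\otimes 2} \to \Pi \to \mk \to 0, \qquad \Pi_j = \Pi^{\otimes j},
\end{equation*}
whose differential is the alternating sum of the maps applying $\varepsilon$ to one factor.

\begin{lemma} \label{cech}
If $n \geqslant p^t - 1$, then $\Pi_\bullet \otimes T(n)$ is contractible as a complex of $G$-modules. For all $X, X' \in \T$, the complex $\Hom_G(\Pi_\bullet \otimes X, X')$ is exact.
\end{lemma}

\begin{proof}
A section of $\varepsilon \otimes \id: \Pi \otimes W \to W$ contracts $\Pi_\bullet \otimes W$, by inserting a new first factor. For $W = \St$ there is an equivariant section, namely $y \mapsto \sum_i (y \otimes e_i^*) \otimes e_i$ for dual bases $e_i, e_i^*$. The first claim follows, since $T(n)$ is a summand of $\St \otimes E^{\otimes (n - p^t + 1)}$.

For $W = \mk$ there is a linear section, so $\Pi_\bullet$ is exact. Hence $\Pi_\bullet^* \otimes X^* \otimes X'$ is an exact cochain complex, bounded below, of modules without higher cohomology. Taking invariants leaves it exact.
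\end{proof}

We can now construct the two families of modules.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $M^i$ be the module attached to the functor $\Hom_G(\Pi_i, -)$. By Lemma \ref{cech} there is an exact sequence
\begin{equation*}
0 \to M^0 \to M^1 \to M^2 \to \cdots.
\end{equation*}
For $i \geqslant 1$ we have $\Hom_G(\Pi_i, -) \cong \Hom_G(\St \otimes \Pi_{i-1}, \St \otimes -)$. So all homological degrees of $M^i$ are finite, by Proposition \ref{finite}.

The module $M^0$ consists of the $G$-invariant tensors. By \eqref{contrast}, every element of $PM^0$ is a norm, while $u^{\otimes m} \in M^0$ is not. Hence $\gd(M^0) = \infty$.

Put $\Omega^0 = M^0$, and let $\Omega^{i+1}$ be the cokernel of $M^i \to M^{i+1}$. The exact sequences
\begin{equation*}
0 \to \Omega^i \to M^{i+1} \to \Omega^{i+1} \to 0
\end{equation*}
show that $\gd(\Omega^{i+1}) < \infty$, and that $H_{j+1}(\Omega^{i+1})$ agrees with $H_j(\Omega^i)$ in all large degrees. Take $V = \Omega^{s+1}$. For $0 \leqslant j \leqslant s + 1$, the species $H_j(V)$ agrees in large degrees with $H_0(\Omega^{s+1-j})$. This has finite degree for $j \leqslant s$ and infinite degree for $j = s + 1$. All $V_n$ are finite dimensional, so $V$ is finitely presented.
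\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Consider the covariant functor
\begin{equation*}
F_\infty(X) = \Hom_G(X, E)^*.
\end{equation*}
Let $F$ be the subfunctor generated by the values of $F_\infty$ on the objects $\Pi_j \otimes T(n)$ with $0 \leqslant j \leqslant s + 1$ and $n < p^t - 1$. There are finitely many such objects and the values are finite dimensional, so $F$ is finitely generated. It agrees with $F_\infty$ on these objects. We take $V = V_F$.

We claim that
\begin{equation*}
F(\Pi_{s+1} \otimes X) \to \cdots \to F(\Pi_1 \otimes X) \to F(X) \to 0
\end{equation*}
is exact for every $X \in \T$. It suffices to treat $X = T(n)$. If $n \geqslant p^t - 1$, the complex $\Pi_\bullet \otimes X$ is contractible. If $n < p^t - 1$, we may replace $F$ by $F_\infty$. In both cases the claim follows from Lemma \ref{cech}.

Taking $X = E^{\otimes S}$, we get an exact sequence of $\FM_d$-modules
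\begin{equation*}
W_{s+1} \to \cdots \to W_1 \to V \to 0, \qquad W_j = V_{F(\Pi_j \otimes -)}.
\end{equation*}
Each $\Pi_j$ with $j \geqslant 1$ has $\St$ as a tensor factor. By Proposition \ref{finite}, all homological degrees of $W_j$ are finite. For $j \leqslant s$, dimension shifting identifies $H_j(V)$, in large degrees, with $H_0$ of the image of $W_{j+1}$. Hence $\hd_j(V) < \infty$ for $j \leqslant s$, and $V$ is finitely presented.

It remains to find the socle. Since $E = T(1)$, we have $V_1 = F(E) = \End_G(E)^*$. This space is one dimensional. Let $\xi$ be the element with $\xi(\id_E) = 1$, and put $\xi_m = u^m \xi \in V_{2m+1}$. Thus
\begin{equation*}
\xi_m(\varphi) = \xi \big( \varphi \circ (u^{\otimes m} \otimes \id_E) \big) \quad \text{for } \varphi \in \Hom_G(E^{\otimes (2m+1)}, E).
\end{equation*}
The map $u^{\otimes m} \otimes \id_E$ has a $G$-equivariant retraction, so $\xi_m \neq 0$.

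If $c \xi \neq 0$, then $\varphi \circ (c \otimes \id_E)$ is a nonzero scalar for some $G$-map $\varphi$, and so $c$ is $E$-split. This contradicts \eqref{contrast} and Lemma \ref{split}. Therefore $c \xi_m = u^m (c \xi) = 0$ for all $m$, and $\td(V) = \infty$.
\end{proof}

\section{Generators of small degree}

In this section we prove (3), so we assume $(d-2)(p-1) > 2$ and $P \neq 0$. The tensor $u$ will be replaced by a determinant. For a vector space $E$ with basis $e_1, \ldots, e_N$, put
\begin{equation*}
\delta_E = \sum_{\sigma \in \fS_N} \mathrm{sgn}(\sigma) \, e_{\sigma(1)} \otimes \cdots \otimes e_{\sigma(N)}.
\end{equation*}
It is invariant under any $p$-group acting on $E$. A tensor in $E^{\otimes d}$ is \emph{semistable} if some homogeneous $\SL(E)$-invariant polynomial of positive degree does not vanish on it.

\begin{lemma} \label{simples}
There exist simple $\SL_2$-modules $L_1, \ldots, L_d$, a finite $p$-subgroup $Q$ of $\SL_2$, and a non-free $\mk Q$-module $Y$ with the following properties.
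\begin{itemize}
\item Every $\delta_{L_i}$ is $Y$-split.
\item The product $L_1 \otimes \cdots \otimes L_d$ contains a nonzero $\SL_2$-invariant $c_0$ which is a norm.
\end{itemize}
\end{lemma}

\begin{proof}
We may append trivial modules, so it suffices to treat the least admissible $d$.

\emph{Suppose $p$ is odd.} Let $Q$ be the unitriangular group over $\F_p$, and let $Y = \mk$. If $\dim L < p$, then $\delta_L$ is $Y$-split, since the determinant takes the nonzero value $(\dim L)!$ on it.

Let $X = \Sym^{p-2}(\mk^2)$. As a $\mk Q$-module, $X$ is the augmentation ideal of $\mk Q$, so $\End(X)$ is the direct sum of $\mk$ and a free module. We also have $\End(X) = \mk \oplus \End_0(X)$, where $\End_0(X)$ is the space of traceless endomorphisms. By the Krull--Schmidt theorem, $\End_0(X)$ is free. The action of the Lie algebra on $X$ is a nonzero invariant $c_0 \in \End_0(X) \otimes \mathfrak{sl}_2^*$, and this is therefore a norm.

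For $p \geqslant 5$, take $(L_1, L_2, L_3) = (X, X^*, \mathfrak{sl}_2^*)$. For $p = 3$, we have $\mathfrak{sl}_2^* \cong \End_0(X)$, and we take $(L_1, \ldots, L_4) = (X, X^*, X, X^*)$.

\emph{Suppose $p = 2$.} Let $Q$ be the unitriangular group over $\F_8$. Let $X = \mk^2$, with successive Frobenius twists $X'$ and $X''$. By Steinberg's tensor product theorem, $Y = X \otimes X'$ is $\St_2$ and $X \otimes X' \otimes X''$ is $\St_3$. In particular $Y$ is simple and embeds in $X^{\otimes 3}$, and likewise $X' \otimes X''$ embeds in $X'^{\otimes 3}$. The module $Y$ is not free, since it has dimension $4$.

Take $L_1 = \cdots = L_4 = Y$ and $L_5 = X'$. Their product is
\begin{equation*}
X^{\otimes 4} \otimes X'^{\otimes 5} \supseteq X^{\otimes 2} \otimes X'^{\otimes 6} \supseteq \St_3 \otimes \St_3.
\end{equation*}
The last module has a nonzero invariant, which is a norm by Remark \ref{free}.

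The tensor $\delta_{X'}$ is $Y$-split by \eqref{u}. It remains to treat $\delta_Y$. For each of the three perfect matchings $\mu$ of $[4]$, let $u_\mu \in X^{\otimes 4}$ and $u'_\mu \in X'^{\otimes 4}$ be the products of copies of $\delta_X$ and of $\delta_{X'}$ along $\mu$. In a suitable basis of $Y$,
\begin{equation*}
\delta_X \otimes \delta_{X'} = (y_1 \otimes y_2 + y_2 \otimes y_1) + (y_3 \otimes y_4 + y_4 \otimes y_3).
\end{equation*}
Expanding, and using $\sum_\mu u_\mu = 0$ for a two dimensional space, we get $\delta_Y = \sum_\mu u_\mu \otimes u'_\mu$.

For a matching $\nu = \{ \{i, j\}, \{k, l\} \}$, let $\varrho_\nu: X^{\otimes 5} \to X$ contract slot $i$ with slot $j$, and slot $l$ with slot $5$. Then $\varrho_\nu(u_\mu \otimes x)$ equals $x$ if $\mu \neq \nu$, and equals $2x = 0$ if $\mu = \nu$. Define $\varrho'_\nu$ for $X'$ in the same way. If $\nu_1 \neq \nu_2$, exactly one $\mu$ differs from both, so $\varrho_{\nu_1} \otimes \varrho'_{\nu_2}$ is the required retraction.
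\end{proof}

\begin{proposition} \label{tensor}
There exist a vector space $E$, a finite $p$-group $Q \subseteq \SL(E)$, and a nonzero $\fS_d$-map $\gamma: P \to E^{\otimes d}$ such that:
\begin{itemize}
\item every element of $\gamma(P)$ is a norm;
\item every nonzero element of $\gamma(P)$ is semistable;
\item no tensor power of $\delta_E$ is a norm.
\end{itemize}
\end{proposition}

\begin{proof}
Use the data of Lemma \ref{simples}, with indices modulo $d$. Let
\begin{equation*}
G = (\SL_2)^d \times \mathbb{T}, \qquad \mathbb{T} = \{ (t_1, \ldots, t_d) \in (\mk^\times)^d \mid t_1 \cdots t_d = 1 \}.
\end{equation*}
Put $E_i = L_{i+1} \boxtimes \cdots \boxtimes L_{i+d}$, with $\mathbb{T}$ acting by $t_i$, and let $E = \bigoplus_i E_i$. The $E_i$ are pairwise non-isomorphic simple $G$-modules of the same dimension, so $G$ acts through $\SL(E)$. Let $Q$ act through the first copy of $\SL_2$, and replace it by its image in $\SL(E)$. This does not change $Q$, because a nonzero norm exists in $\bigotimes_i L_i$.

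For each copy of $\SL_2$, the corresponding factors of $E_1, \ldots, E_d$ are the modules $L_1, \ldots, L_d$ in a cyclically shifted order. The product of $d$ copies of $c_0$ is therefore a nonzero $G$-invariant $c_1 \in E_1 \otimes \cdots \otimes E_d$, and it is a norm. Its $d!$ permutations are linearly independent. Choose $0 \neq \chi \in P^*$ and put
\begin{equation*}
\gamma(x) = \sum_{\sigma \in \fS_d} \chi(\sigma^{-1} x) \, \sigma c_1.
\end{equation*}
This map is nonzero and equivariant, and its values are $G$-invariant norms.

As a $\mk Q$-module, $E$ is a direct sum of copies of the $L_i$. Projecting each slot to a summand sends $\delta_E$ to a nonzero multiple of a product of tensors $\delta_{L_i}$. So $\delta_E$ is $Y$-split, and Lemma \ref{split} gives the third property.

Finally, suppose a nonzero $G$-invariant tensor $v$ is not semistable. By Haboush's theorem \cite{H}, the closure of its $\SL(E)$-orbit contains $0$. By Kempf's theorem \cite[Corollary 3.5]{Ke}, there is a one-parameter subgroup $\lambda$ of $\SL(E)$ with $\lim_{t \to 0} \lambda(t) v = 0$ whose flag is preserved by the stabilizer of $v$. Every member of the flag is then a sum of some of the $E_i$. The vanishing of the limit depends only on the weighted flag, so we may assume that $\lambda(t)$ acts on $E_i$ by a scalar $t^{a_i}$. The $E_i$ have equal dimension, so $\sum a_i = 0$. Thus $\lambda$ factors through $\mathbb{T}$ and fixes $v$, a contradiction.
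\end{proof}

Fix these data, and write $N = \dim E$ and $\delta = \delta_E$. Choose $x \in P$ with $c = \gamma(x) \neq 0$. The next lemma converts copies of $c$ into copies of $\delta$ using permutations only.

\begin{lemma} \label{convert}
There exist positive integers $j, e, m$ with $de = Nm$, a nonzero idempotent $\pi \in \End_{\SL(E)}(E^{\otimes j})$, and an element $\theta \in \mk \fS_{j + de}$ such that
\begin{equation*}
\theta(v \otimes c^{\otimes e}) = \pi(v) \otimes \delta^{\otimes m} \quad \text{for all } v \in E^{\otimes j}.
\end{equation*}
\end{lemma}

\begin{proof}
Choose a homogeneous invariant polynomial $f$ with $f(c) = 1$. After taking a power, its degree $e$ is divisible by $N$. It corresponds to an invariant linear form on the space of symmetric tensors in $(E^{\otimes d})^{\otimes e}$, and this form sends $c^{\otimes e}$ to $1$. By Lemma \ref{steinberg}, for some $t \geqslant 1$ there is an $\SL(E)$-map
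\begin{equation*}
\psi: \St_t \otimes E^{\otimes de} \to \St_t \quad \text{with} \quad \psi(y \otimes c^{\otimes e}) = y.
\end{equation*}

Let $\lambda = (p^t - 1)(N-1, \ldots, 1, 0)$ and $j = |\lambda|$. We claim that $\St_t$ is a summand of $E^{\otimes j}$. A polytabloid of shape $\lambda$, read as a tensor of weight $\lambda$, is a highest weight vector. It therefore defines a map $\St_t \to E^{\otimes j}$. Dually, a second polytabloid defines a map $E^{\otimes j} \to \St_t$. The composite is multiplication by the inner product of the two polytabloids. Since $\lambda$ is $p$-regular, this is nonzero for some pair \cite[Theorem 11.1]{Ja}, and the claim follows.

Let $\pi$ be the projection onto this summand. The map
\begin{equation*}
v \otimes w \mapsto \psi(\pi(v) \otimes w) \otimes \delta^{\otimes m}
\end{equation*}
is an endomorphism of $E^{\otimes (j + de)}$. It commutes with $\SL(E)$, hence with $\GL(E)$. Every such endomorphism comes from $\mk \fS_{j + de}$, in any characteristic \cite[Theorem 4.1]{DP}.
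\end{proof}

Let $W$ be any $A$-module. Let $I \subseteq S$ be an ordered set of size $j$, and let $Z$ be an ordered set of size $de$ disjoint from $S$. Define
\begin{equation*}
\Theta_{I,Z}: W(S) \to W(S \sqcup Z)
\end{equation*}
by multiplying by $e$ copies of $x$ on $Z$ and then applying $\theta$ to $I \sqcup Z$. This operator is natural in $W$. It commutes with multiplications and permutations involving only elements outside $I \sqcup Z$.

Let $C$ be the $A$-module with $C(S) = E^{\otimes S}$, on which $P$ acts by tensoring with $\gamma(P)$. On $C$, the operator $\Theta_{I,Z}$ applies $\pi$ to the slots $I$ and inserts $\delta^{\otimes m}$ in the slots $Z$.

\begin{proof}[Proof of Theorem \ref{main}(3)]
Choose a nonzero $y$ in the image of $\pi$. Split $[Nj]$ into $j$ sets of size $N$, the $i$-th of which contains $i$. Let $\alpha \in \mk \fS_{Nj}$ be the product of their antisymmetrizers. The determinant pairing of $E$ with $E^{\otimes (N-1)}$ has zero kernel in $E$. Hence there is $z \in E^{\otimes (N-1)j}$ such that $\Delta = \alpha(y \otimes z)$ is a product of $j$ copies of $\delta$.

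Let $x_1, \ldots, x_r$ be a basis of $P$. Write $\gamma(x_i) = \Tr(v_i)$, and put
\begin{equation*}
w_i = \Tr(y \otimes z \otimes v_i).
\end{equation*}
Then $\alpha w_i = \Delta \otimes \gamma(x_i)$. Moreover, $\pi$ fixes $w_i$ when applied to the set $J$ of its first $j$ slots. Take a further set $I$ of $j$ slots, and consider
\begin{equation*}
\xi_0 = y_I \otimes \Delta, \qquad \eta_i = y_I \otimes w_i.
\end{equation*}
In $C$ these elements satisfy
\begin{equation} \label{relations}
x_i \xi_0 = \alpha \eta_i, \qquad \Theta_{I,Z} \, \eta_i = \Theta_{J,Z} \, \eta_i.
\end{equation}

These relations lie in degrees at most $n_0 = j + Nj + d + de$. Let $W$ be the module defined by the generators and relations of $C$ in degrees at most $n_0$. It is finitely presented, and the natural map $W \to C$ is bijective in those degrees. We may therefore regard $\xi_0$ and the $\eta_i$ as elements of $W$, where \eqref{relations} still holds. Taking $I$ as the set of shifted slots, we regard them as elements of $\Sigma_j W$. Let $W'$ be the submodule of $\Sigma_j W$ generated by $\eta_1, \ldots, \eta_r$, and put
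\begin{equation*}
V = \Sigma_j W / W', \qquad \xi_n = \Theta_{I, Z_n} \cdots \Theta_{I, Z_1} \xi_0,
\end{equation*}
where the sets $Z_1, Z_2, \ldots$ are disjoint. The module $V$ is finitely presented.

We first show that the class of $\xi_n$ lies in the socle of $V$. By \eqref{relations},
\begin{equation*}
x_i \xi_n = \alpha \, \Theta_{I, Z_n} \cdots \Theta_{I, Z_1} \eta_i = \alpha \, \Theta_{J, Z_1} \cdots \Theta_{J, Z_n} \eta_i.
\end{equation*}
For the second equality, replace the innermost operator by $\Theta_{J, Z_1}$, move it past the remaining operators $\Theta_{I, Z_k}$, and repeat. The operators on the right do not involve $I$, so they come from the $A$-module structure of $\Sigma_j W$. Hence $x_i \xi_n \in W'$.

Next we show that $\xi_n \notin W'$. The tensors $y_I \otimes w$, with $w$ a norm, form a submodule of $\Sigma_j C$. It contains the images of the $\eta_i$, and hence the image of $W'$. Up to a permutation of slots, the image of $\xi_n$ is $y_I \otimes \delta^{\otimes (j + mn)}$. By Proposition \ref{tensor} it does not lie in that submodule. We conclude that $\td(V) = \infty$.

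Now consider \eqref{four terms}. Both middle terms are finitely presented, and so is $DV$. The kernel $K = H_0(K)$ has infinite degree, so it is not finitely generated. The sequences
\begin{gather*}
H_1(V/K) \to H_0(K) \to H_0(V), \\
H_2(DV) \to H_1(V/K) \to H_1(\Sigma_d V)^{\oplus r}
\end{gather*}
are exact, and their last terms have finite degree. The first gives $\hd_1(V/K) = \infty$, and the second then gives $\hd_2(DV) = \infty$.
\end{proof}

We end with a consequence for ordinary polynomial rings. It applies, for instance, to $d = 3$ in every characteristic $p \geqslant 5$.

\begin{corollary} \label{GL}
Assume $(d-2)(p-1) > 2$, and let $R_n = \Sym(\Sym^d \mk^n)$. There exist finite direct sums $U_0, U_1$ of tensor power functors, and $R_n$-linear maps
\begin{equation*}
R_n \otimes U_1(\mk^n) \to R_n \otimes U_0(\mk^n)
\end{equation*}
natural in $\mk^n$, with the following property. If $M_n$ denotes the cokernel, then the degrees in which $\Tor_2^{R_n}(\mk, M_n)$ is nonzero are unbounded as $n \to \infty$.
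\end{corollary}

\begin{proof}
Apply Theorem \ref{main}(3) with $P = \mk$, and present $DV$ by finite direct sums of modules $A \otimes \mk \fS_a$. A map $A \otimes \mk \fS_a \to A \otimes \mk \fS_b$ is the same as a vector of weight $(1, \ldots, 1)$ in $R_a \otimes (\mk^a)^{\otimes b}$. Such a vector defines natural $R_n$-linear maps
\begin{equation*}
R_n \otimes (\mk^n)^{\otimes a} \to R_n \otimes (\mk^n)^{\otimes b}.
\end{equation*}
In this way the presentation of $DV$ defines the modules $M_n$. Taking the weight space of weight $(1, \ldots, 1)$ is exact, and it turns the Koszul complex of $M_n$ into $K_\bullet(DV)_n$. So this weight space of $\Tor_2^{R_n}(\mk, M_n)$ is $H_2(DV)_n$, which is nonzero for infinitely many $n$.
\end{proof}

\end{document}
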